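# Vanishing conditions at a singular source for Toda systems of arbitrary Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang proved that full bubbling of the $SU(n+1)$ Toda system at a source of nonnegative strengths forces certain gradients to vanish. We determine all constraints on these gradients, for every simple Lie algebra and all strengths $\gamma_i>-1$, with a rate that is optimal in general. We extend the constraints to every simple blow-up, including partial blow-up, and show by an example that simplicity cannot be dropped. We also prove the $\partial_z^2$ conditions at a singular source, which Zhang's method did not reach.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$. It has Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, Chevalley generators $e_i,f_i,\alpha_i^\vee$, Weyl group $\mathcal W$ and (bilinear) Killing form $\langle\,,\rangle$. Put $a_{ij}=\alpha_i(\alpha_j^\vee)$.

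We identify $x\in\mathfrak h$ with the vector $(x_i)=(\alpha_i(x))\in\mathbb C^n$. Then $\langle\alpha_i^\vee,x\rangle=d_ix_i$ with $d_i>0$. The longest element $w_0\in\mathcal W$ acts by $(w_0x)_i=-x_{i^*}$. For $SU(n+1)$, that is, type $A_n$, one has $i^*=n+1-i$.

Fix $\gamma_i>-1$ and put $\mu_i=1+\gamma_i$. We consider solutions of
$$\Delta u_{k,i}+\sum_j a_{ij}\varrho_{k,j}=4\pi\gamma_i\delta_0\quad\text{in }B_1\subset\mathbb C,\qquad \varrho_{k,j}=h_{k,j}e^{u_{k,j}},\tag{1.1}$$
with $u_{k,i}-2\gamma_i\log|z|$ continuous on $\overline{B_1}$. We always assume
$$\begin{gathered}C^{-1}\le h_{k,i},\qquad \|h_{k,i}\|_{C^2(B_1)}+\int_{B_1}\varrho_{k,i}+\operatorname*{osc}_{\partial B_1}u_{k,i}\le C,\\ u_{k,i}\le C(\delta)\ \text{ on }\ \delta\le|z|\le1\ \text{ for each }\delta>0.\end{gathered}\tag{H}$$
These are the hypotheses of [Z], with $0$ understood to be the only blow-up point in the closed disc. If the last bound is known only in the interior, (H) holds on every smaller disc.

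Write $r=|z|$, and let $\operatorname{av}_r$ denote the mean over the circle of radius $r$. Let $\psi_k$ be harmonic in $B_1$ with boundary values $u_k-\operatorname{av}_1u_k$. Set
$$b_k=\partial_z(\log h_k+\psi_k)(0)\in\mathfrak h,\qquad \nu_k(r)=\mu-\frac1{4\pi}\sum_j\Big(\int_{B_r}\varrho_{k,j}\Big)\alpha_j^\vee .$$

The sequence is *fully bubbling* at scale $\epsilon_k\to0$ if every $u_{k,i}(\epsilon_k\zeta)+2\log\epsilon_k-2\gamma_i\log|\zeta|$ converges locally uniformly in $\mathbb C$. The limit, called the bubble, is an entire solution whose densities $\varrho_j^\infty$ are integrable. By [KLNW, Theorem 1.1], every such solution satisfies
$$\mu-\frac1{4\pi}\sum_j\Big(\int_{\mathbb C}\varrho^\infty_j\Big)\alpha_j^\vee=w_0\mu.\tag{1.2}$$
Full bubbling therefore implies the following condition, which also allows towers of bubbles with largest scale $\epsilon_k\to0$:
$$\sup_{k,i}\sup_{B_{L\epsilon_k}}r^2\varrho_{k,i}<\infty\ \text{ for each }L,\qquad \lim_{L\to\infty}\limsup_{k\to\infty}|\nu_k(L\epsilon_k)-w_0\mu|=0.\tag{F}$$
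We will see that (F) implies the still weaker condition of *simple blow-up*:
$$r^2\varrho_{k,i}\le C\quad\text{in }B_1 .\tag{S}$$

### 1.2 Previous results

To my knowledge, the best vanishing theorem for systems at a singular source is Zhang's [Z]. It assumes type $A_n$, all $\gamma_j\ge0$ and full bubbling. It gives $b_{k,i}=O(\epsilon_k)$ whenever $\gamma_{n+1-i}=0$. Zhang remarks that his argument does not seem able to give $\partial_z^2$ conditions.

At regular points ($\gamma=0$), gradient and $\partial_z^2$ conditions for fully bubbling solutions are due to Lin–Wei–Zhao [LWZo] for $A_2$, Lin–Wei–Zhang [LWZ] for $A_n$, and Ao [A] for $B_2$. The recent $SU(3)$ degree theory [LLWYZ] includes balance equations at regular partial blow-up points. For the scalar Dirichlet problem with $\gamma=1$, D'Aprile–Wei–Zhang [DWZ] obtained a second-order criterion.

For constant coefficients, Nie [N] proved that the limit $\nu$ in Theorem 2 below lies in $\mathcal W\mu$. For variable coefficients in types $A,B,C,G_2$, this was known up to integer corrections [LYZ].

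### 1.3 New results

Put $f=\sum f_i$ and $E_m(S)=\{Y\in\mathfrak g:[S,Y]=mY\}$. For a real regular $\nu\in\mathfrak h$ define
$$\mathcal V_\nu=\{b\in\mathfrak h:\ \langle b,Y\rangle=0\text{ for all }Y\in E_1(f-\nu)\}.$$
By Lemma 2.1, $\mathcal V_\nu$ is cut out by independent linear equations, one for each positive root $\alpha$ with $\alpha(\nu)=-1$. For $\alpha=\alpha_i$ the equation is $b_i=0$. In type $A_n$, for $\alpha=\alpha_l+\dots+\alpha_{l'}$, it is
$$\sum_{i=l}^{l'}b_i\prod_{j=l}^{i-1}\Big(1+\frac1{\nu_l+\dots+\nu_j}\Big)=0.\tag{1.3}$$

Let $\mu_{\min}=\min_i\mu_i$. If $\mu_{\min}\ne\frac12$, put $\tau=\min\{1,2\mu_{\min}\}$. If $\mu_{\min}=\frac12$, let $\tau$ be any number in $(0,1)$.

**Theorem 1.** *Assume (H) and (F), for instance full bubbling. Then, with $\nu=w_0\mu$,*
$$\operatorname{dist}(b_k,\mathcal V_\nu)+|\nu_k(1)-\nu|=O(\epsilon_k^\tau).$$
*In particular, $\nabla(\log h_{k,i}+\psi_{k,i})(0)=O(\epsilon_k^\tau)$ whenever $\gamma_{i^*}=0$.*

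Zhang's theorem is the fully bubbling case of type $A_n$ with $\gamma\ge0$, where $\tau=1$. Negative strengths produce constraints of a new kind. For $SU(3)$ with $\gamma_1+\gamma_2=-1$, neither strength vanishes, yet $\mu_2b_{k,1}-\mu_1b_{k,2}=O(\epsilon_k^\tau)$.

**Theorem 2 (without full bubbling).** *Assume (H), and assume either (S) or that all $\log h_{k,i}$ are harmonic. Along a subsequence the limits*
$$\nu=\lim_{r\to0}\lim_{k\to\infty}\nu_k(r),\qquad b=\lim_{r\to0}\lim_{k\to\infty}\operatorname{av}_r\frac{u_k+\log h_k}{z}$$
*exist, and they satisfy $\nu\in\mathcal W\mu$ and $b\in\mathcal V_\nu$.*

Here $b$ is the $z$-derivative at $0$ of the regular part of the limit of $u_k+\log h_k$ modulo constants, whenever that part is differentiable. If all the mass concentrates, then $b=\lim b_k$.

**Theorem 3 ($\partial_z^2$ conditions).** *Assume (H), full bubbling, and $h_k\to h$ in $C^\infty_{\rm loc}(B_1)$. Pass to a subsequence with $\psi_k\to\psi$. Put $\nu=w_0\mu$, $\eta=\log h+\psi$, $b=\partial_z\eta(0)$ and $b'=\partial_z^2\eta(0)$.*

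*For each $Y\in E_2(f-\nu)$, formula (6.1) defines a bounded solution $\phi_Y$ of the linearized system $\Delta\phi_i+\sum_ja_{ij}\varrho_j^\infty\phi_j=0$. It depends only on $Y$ and the bubble, and $\zeta^2\phi_Y$ tends at infinity to the $\mathfrak h$-component of $Y$. The equation $[f-\nu,Y']-Y'=[b,Y]$ is solvable, and every solution $Y'$ satisfies*
$$2\langle b',Y\rangle+\langle b,Y'\rangle=\frac1{2\pi}\lim_{L\to\infty}\int_{B_L}\langle\phi_Y,\Delta\log h(0)\rangle .\tag{1.4}$$

This gives an identity for each positive root with $\alpha(\nu)=-2$. In two cases the left side is a nonzero multiple of a simple expression:

- If $\gamma_{i^*}=1$, the expression is $e^{-\eta_i}\partial_z^2e^{\eta_i}$ at $0$.
- In type $A_n$, if $\gamma_{i^*}=\gamma_{(i+1)^*}=0$, it is $\partial_z^2(\eta_i-\eta_{i+1})(0)$, whatever the other strengths are.

**Theorem 4 (optimality).** *There are sequences satisfying (H) with the following properties.*

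(a) *For every $\mathfrak g$ and $\gamma$, every sufficiently small $b\in\mathcal V_{w_0\mu}$ equals $\lim b_k$ for a fully bubbling sequence with $h_k\equiv1$. After a dilation, every $b\in\mathcal V_{w_0\mu}$ occurs on a small enough disc.*

(b) *For $SU(3)$ and $\gamma=(0,s-1)$ with $s>0$, there is a fully bubbling sequence with $h_k\equiv1$ and $|b_{k,2}|\ge c\,\epsilon_k^{\min\{1,2s\}}$, where $c>0$.*

(c) *For $SU(4)$ and $\gamma=(0,10,0)$, there is a sequence with $h_k\to1$ in $C^2$ for which the limits in Theorem 2 exist, but $\nu\notin\mathcal W\mu$ and $b\notin\mathcal V_\nu$.*

Part (c) also shows that Nie's theorem fails for $C^2$-bounded coefficients. It does not decide the $C^3$-bounded case mentioned in [N].

### 1.4 Method

Constant-coefficient Toda systems have holomorphic $W$-invariants, which were used in [LWY, KLNW, N]. Nie compares their leading Laurent coefficients inside and outside the bubbling region. We use the next two coefficients as well. We handle variable $h_k$ by replacing the solution with exact solutions on a chain of thin annuli.

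The resulting conditions are of the "no logarithm" type familiar from the Bethe ansatz [FFR]. We do not need nondegeneracy of the bubble.

## 2. Algebraic preliminaries

Grade $\mathfrak g=\bigoplus\mathfrak g_d$ by height, and write $Y^{(d)}$ for the components of $Y$. Let $\mathfrak n_\pm=\bigoplus_{\pm d>0}\mathfrak g_d$. For $d\ge0$ the map $\operatorname{ad}f:\mathfrak g_{d+1}\to\mathfrak g_d$ is injective. Choose complements $\mathfrak s_d$ to its images. Then $\mathfrak s=\bigoplus\mathfrak s_d$ lies in $\mathfrak n_+$ and has dimension $n$.

Put $\vartheta=z\partial_z$ and $\bar\vartheta=\bar z\partial_{\bar z}$. We use two classical facts.

* **Drinfeld–Sokolov [DS].** For a smooth $\mathfrak h$-valued function $a$ there is a unique $g=g(a)$ with values in $\exp\mathfrak n_+$ such that
$$g^{-1}(\vartheta+f-a)g=\vartheta+f+W(a),\qquad W(a)\in\mathfrak s .$$
Both $\log g(a)$ and $W(a)$ are polynomials in $a,\vartheta a,\vartheta^2a,\dots$.
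* **Kostant [K].** The basic invariant polynomials are coordinates on $f+\mathfrak s$. Write $\chi(a)=W(a)$ for constant $a$. With Chevalley's theorem, it follows that $\chi(a)=\chi(a')$ if and only if $a'\in\mathcal Wa$, and that $\chi$ is locally biholomorphic at regular points.

**Lemma 2.1.** *For real regular $\nu$, the space $\mathcal V_\nu$ is as described in §1.3. In particular $\mathcal V_\mu=\mathfrak h$.*

*Proof.* Since $\nu$ is regular, $f-\nu=\operatorname{Ad}(n_-)(-\nu)$ for some $n_-\in\exp\mathfrak n_-$. So $f-\nu$ is semisimple. For $m\ne0$, the space $E_m(f-\nu)$ has the basis $Y_\alpha=\operatorname{Ad}(n_-)e_\alpha$, where $e_\alpha$ runs over root vectors with $\alpha(\nu)=-m$. The $Y_\alpha$ with $\alpha<0$ span $E_m\cap\mathfrak n_-$.

Each $Y\in E_m$ satisfies
$$[f,Y^{(d+1)}]=(m+\operatorname{ad}\nu)Y^{(d)}.\tag{2.1}$$
By injectivity of $\operatorname{ad}f$, the condition $Y^{(0)}=0$ forces $Y\in\mathfrak n_-$. Hence the $Y_\alpha^{(0)}$ with $\alpha>0$ are linearly independent, which gives the number of equations.

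Now let $m=1$ and $Y^{(1)}=\sum y_ie_i$. Then (2.1) gives $\langle b,Y\rangle=-\sum d_iy_ib_i$. For $Y_{\alpha_i}$ this is $-d_ib_i$.

In type $A_n$, the matrix $Y_\alpha=(\xi_i\xi'_j)_{0\le i,j\le n}$ is the product of a right and a left eigenvector of $f-\nu$. Put $t_j=\nu_l+\dots+\nu_j$. The eigenvector equations give $\xi_j=-\xi_{j-1}/t_j$ and $\xi'_{j+1}=-(1+t_j)\xi'_j$ for $l\le j<l'$. The entry $y_j=\xi_{j-1}\xi'_j$ vanishes unless $l\le j\le l'$, and $y_{j+1}/y_j=1+1/t_j$. This proves (1.3). ∎

**An obstruction.** Let $\mathcal D=\vartheta+\operatorname{ad}(A_0+zA_1+z^2A_2+\cdots)$ be holomorphic near $0$. Call a meromorphic $\mathfrak g$-valued germ $X$ *admissible* if $\mathcal DX$ is holomorphic. For such $X$ set
$$\mathcal O(X)=-\langle A_0,(\mathcal DX)(0)\rangle .$$
This number is invariant under holomorphic gauge transformations. Expanding in $z$ and using invariance of the Killing form gives the following.

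* $X=z^{-1}Y+O(1)$ is admissible if and only if $Y\in E_1(A_0)$. In that case $\mathcal O(X)=\langle A_1,Y\rangle$.
* $X=z^{-2}Y+z^{-1}Y'+O(1)$ is admissible if and only if $Y\in E_2(A_0)$ and $(\operatorname{ad}A_0-1)Y'=-[A_1,Y]$. In that case
$$\mathcal O(X)=2\langle A_2,Y\rangle+\langle A_1,Y'\rangle.\tag{2.2}$$

Suppose that $A_0$ is semisimple, $A_1\perp E_1$ and $Y\in E_2$. Then $[A_1,Y]\perp E_{-1}$, because $[Y,E_{-1}]\subset E_1$. Hence $Y'$ exists, and (2.2) does not depend on its choice.

From now on put
$$S=f+\chi(\mu),\qquad \mathcal R=\{c\in\mathfrak s:c\perp E_1(S)\}.$$
Define a linear map $J_\nu:\mathfrak h\to\mathfrak s$ by $W(\nu+bz)=\chi(\nu)+zJ_\nu b+O(z^2)$.

**Lemma 2.2.** *Let $\nu\in\mathcal W\mu$. Then $b\in\mathcal V_\nu$ if and only if $J_\nu b\in\mathcal R$. Moreover,*
$$\dim\ker J_\nu\le\#\{\alpha>0:\alpha(\nu)=1\}.$$

*Proof.* Apply the gauge $g(\nu+bz)$. Both conditions say that $\mathcal O$ vanishes on admissible germs with a simple pole, so they are equivalent.

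Suppose $J_\nu b=0$. The gauge $g(\nu+bz)g(\nu)^{-1}=1+zZ+O(z^2)$, with $Z\in\mathfrak n_+$, takes $\vartheta+f-\nu-bz$ to $\vartheta+f-\nu+O(z^2)$. Thus $b=Z+[f-\nu,Z]$. In degree $d\ge1$ this reads $(1-\operatorname{ad}\nu)Z^{(d)}=-[f,Z^{(d+1)}]$. By downward induction, $Z$ is determined by its components along the roots with $\alpha(\nu)=1$. ∎

## 3. Almost conservation laws

Write $z=e^{t+i\theta}$, so that $4\vartheta\bar\vartheta=\partial_t^2+\partial_\theta^2$. The notation $O^\infty$ means that a bound also holds for every derivative in $(t,\theta)$.

For noninteger $\beta>0$ and $|F|\le r^\beta$, put
$$\mathcal G_\beta F(z)=\frac2\pi\int_{\mathbb C}\Big(\log\Big|1-\frac zy\Big|+\operatorname{Re}\sum_{1\le j<\beta}\frac{z^j}{jy^j}\Big)\frac{F(y)}{|y|^2}\,dy .$$
The integral converges absolutely and $\vartheta\bar\vartheta\mathcal G_\beta F=F$. By scaling, $|\mathcal G_\beta F|\le C_\beta r^\beta$.

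### 3.1 Exact solutions

Let $\lambda_j\ge0$ be constants. They equal $1$ except in Section 5. For a smooth real $\mathfrak h$-valued function $V$, the operators
$$\vartheta+f-\vartheta V,\qquad \bar\vartheta-\sum_j\lambda_je^{V_j}e_j\tag{3.1}$$
have commutator $R=\vartheta\bar\vartheta V+\sum_j\lambda_je^{V_j}\alpha_j^\vee$.

The gauge $g=g(\vartheta V)$ turns them into $\vartheta+f+W$ and $\bar\vartheta+K$. Here $W=W[V]:=W(\vartheta V)$, and $K$ takes values in $\mathfrak n_+$. Therefore
$$\vartheta K+[f+W,K]-\bar\vartheta W=\operatorname{Ad}(g^{-1})R.\tag{3.2}$$
Solve (3.2) degree by degree, using $\mathfrak g_d=[f,\mathfrak g_{d+1}]\oplus\mathfrak s_d$. This shows that $K$ and $\bar\vartheta W$ are linear in $R,\vartheta R,\dots$, with coefficients polynomial in $\vartheta V,\vartheta^2V,\dots$.

Call $V$ *exact* if $R=0$. Then $K=0$ and $W[V]$ is holomorphic. On an annulus centred at $0$ we write $W[V]=\sum_mW_m[V]z^m$.

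We use the following consequences of interior elliptic estimates on pieces of the cylinder of fixed length.

**(E)** Suppose $V$ is exact, with bounded oscillation and with $\lambda_je^{V_j}$ bounded. Then all its derivatives of positive order are bounded in the interior. If two such solutions differ by $O(\sigma)$, they differ by $O^\infty(\sigma)$. If $V$ is within $O(\sigma)$ of a harmonic function and $\lambda_je^{V_j}=O(\sigma)$, that difference is also $O^\infty(\sigma)$.

**Lemma 3.1.** *Let $V$ be exact on a punctured disc. Suppose that $V=2\nu\log r+c+O(r^s)$ and $\lambda_je^{V_j}=O(r^s)$ for some $s>0$. Then $\beta=\lim_{r\to0}\operatorname{av}_r(V/z)$ exists, and*
$$W[V]=\chi(\nu)+zJ_\nu\beta+O(z^2).$$

*Proof.* We may take $s\in(0,1)$ irrational. By (E), $\vartheta V=\nu+O^\infty(r^s)$. So $W[V]$ extends holomorphically to $0$, with value $\chi(\nu)$.

The function $\omega=\partial_\theta V=O(r^s)$ satisfies $\vartheta\bar\vartheta\omega=-\sum\lambda_je^{V_j}\omega_j\alpha_j^\vee$. Suppose $\omega=O(r^\sigma)$ with $\sigma>0$ and $\sigma+s\notin\mathbb Z$. Applying $\mathcal G_{\sigma+s}$ shows that $\omega$ is within $O(r^{\sigma+s})$ of a harmonic function on the disc that vanishes at $0$.

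Finitely many such steps give $\omega=O(r)$. One more step and elliptic estimates give
$$\omega=2\operatorname{Re}(i\beta z)+O^\infty(r^{1+s})$$
for some $\beta\in\mathfrak h$. Hence $\operatorname{av}_r(V/z)\to\beta$. Differentiating the differential polynomial $W(\vartheta V)$ in $\theta$ gives $\partial_\theta W[V]=izJ_\nu\beta+O(r^{1+s})$. ∎

### 3.2 Replacement by exact solutions

Define
$$p_k=\tfrac14r^2\varrho_k,\qquad q_k=\log h_k+\psi_k-\log h_k(0)-2\operatorname{Re}(b_kz),\qquad v_k=\log p_k-q_k .$$
By (H), $b_k$ is bounded and $|q_k|\le Cr^2$ on $B_1$. With $G(z,y)=\frac1{2\pi}\log\frac{|1-z\bar y|}{|z-y|}$, Green's formula gives
$$v_k=2\mu\log r+c_k+2\operatorname{Re}(b_kz)+\sum_j\alpha_j^\vee\int_{B_1}G(z,y)\varrho_{k,j}(y)\,dy\tag{3.3}$$
for a constant vector $c_k$. So $v_k$ solves an equation of the form
$$\vartheta\bar\vartheta v+\sum_jp_j\alpha_j^\vee=0,\qquad p_j=\lambda_je^{v_j+q_j},\qquad |q|\le C_0r^2.\tag{3.4}$$
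Under (S) we also have
$$r|\nabla v_k|\le C.\tag{3.5}$$
To see this, use $|\nabla_zG|\le C/|z-y|$. Apply (S) where $|y-z|<r/2$ and the mass bound elsewhere.

**Lemma 3.2.** *Let $v$ solve (3.4) in $B_1\setminus\{0\}$, with $p_j\le C_0$.*

(a) *There is $\ell=\ell(C_0)>0$ such that every annulus $\mathcal A_\rho=\{|\log(r/\rho)|<2\ell\}\subset B_1$ carries an exact $V$ with $|V-v|\le\rho^2$.*

(b) *For each noninteger $s>-2$ there is $\delta=\delta(s,C_0)>0$ with the following property. If $p_j\le\Lambda r^s\le\delta$ on an annulus or punctured disc $\Omega\subset B_1$, then $\Omega$ carries an exact $V$ with $|V-v|\le C(s,C_0)\Lambda r^{2+s}\le r^2$.*

*Proof.* The function $V=v+\xi$ is exact precisely when
$$\vartheta\bar\vartheta\xi=\mathcal N(\xi):=-\sum_jp_j(e^{\xi_j-q_j}-1)\alpha_j^\vee .\tag{3.6}$$
For $|\xi|,|\xi'|\le1$ we have
$$|\mathcal N(\xi)|\le C|p|(|\xi|+r^2),\qquad |\mathcal N(\xi)-\mathcal N(\xi')|\le C|p||\xi-\xi'|.$$

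For (a), the Dirichlet inverse of $\vartheta\bar\vartheta$ on $\mathcal A_\rho$ has norm at most $8\ell^2$ on $L^\infty$. For small $\ell$, the contraction principle applies on $\{|\xi|\le\rho^2\}$.

For (b), use the norm $\sup_\Omega|\xi|/(\Lambda r^{2+s})$ and the map $\xi\mapsto\mathcal G_{2+s}(1_\Omega\mathcal N(\xi))$. If $|\xi|\le r^2$, the image has norm at most a constant $M=M(s,C_0)$. For $\delta\le1/M$ the map therefore preserves the ball of radius $M$. Its Lipschitz constant there is $O(\delta)$, so it is a contraction for small $\delta$. ∎

**Proposition 3.3.** *Assume (H) and (S). There are $T_k\in\mathcal R$ such that every exact $V$ on $\mathcal A_\rho\subset B_1$ with $|V-v_k|\le M\rho^2$ satisfies*
$$|W_0[V]-\chi(\mu)|\le C_M\rho^2,\qquad |W_1[V]-T_k|\le C_M\rho .$$
*The constant $C_M$ is independent of $k$ and $\rho$.*

*Proof.* Fix $k$. The densities $\varrho_{k,j}=O(r^{2\gamma_j})$ are integrable to some power greater than $1$. So $v_k-2\mu\log r$ is Hölder continuous at $0$, and $p_k=O(r^s)$ for some $s\in(0,1)$.

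Lemma 3.2(b) gives an exact $V^-$ on a punctured disc, whose radius may depend on $k$, with $|V^--v_k|\le r^2$. By Lemma 3.1, $W_0[V^-]=\chi(\mu)$ and $T_k:=W_1[V^-]\in J_\mu\mathfrak h$. Lemmas 2.1 and 2.2 give $J_\mu\mathfrak h\subset\mathcal R$.

Put $\rho_j=\rho e^{-j\ell}$ and $V^0=V$. For $j\ge1$ take $V^j$ on $\mathcal A_{\rho_j}$ from Lemma 3.2(a). By (3.5) and (E), $V^j-V^{j+1}=O^\infty(\rho_j^2)$ near the circle $r=\rho_j$, uniformly in $j$ and $k$. Cauchy's formula on this circle gives
$$|W_m[V^j]-W_m[V^{j+1}]|\le C_M\rho_j^{2-m}.$$
For large $j$, the same bound compares $V^j$ with $V^-$. For $m=0,1$ the resulting geometric series converge and give the claim. ∎

## 4. Proof of Theorem 1

It suffices to prove the estimate along a subsequence of an arbitrary subsequence. Write $\epsilon=\epsilon_k$ and $\nu=w_0\mu$. We may assume that the measures $\varrho_{k,j}$ converge weakly, with atoms $4\pi m_j$ at $0$. Put $M=\sum m_j\alpha_j^\vee$.

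We use a standard small-mass estimate. Away from $0$ we have $-\Delta u_{k,i}\le Ce^{u_{k,i}}$, so $F=e^{u_{k,i}}$ satisfies $\Delta F\ge-CF^2$. The mean value inequality in [MS, §4.3] then gives $\varepsilon_0>0$ such that, for $0<r\le\frac12$,
$$\int_{B(z,r/2)}\varrho_{k,i}\le\varepsilon_0\quad\Longrightarrow\quad p_{k,i}(z)\le C\int_{B(z,r/2)}\varrho_{k,i}.\tag{4.1}$$

**Step 1: there is no mass in the neck.** We derive the Pohozaev identity by symmetrization, as in [SS]. Let $\varphi$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Put $Z(x)=x\varphi(x/\delta)$.

Expand the identity $\sum_id_i\int\operatorname{div}(\varrho_{k,i}Z)=0$ using (3.3). Since $d_ia_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$ is symmetric, we get
$$\begin{aligned}&\sum_id_i\int\big(\operatorname{div}Z+2\gamma_i\varphi(x/\delta)\big)\varrho_{k,i}\\&\quad=\frac1{4\pi}\sum_{i,j}\langle\alpha_i^\vee,\alpha_j^\vee\rangle\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\varrho_{k,i}(x)\varrho_{k,j}(y)+O(\delta).\end{aligned}$$
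The kernel is uniformly bounded and equals $1$ on $B_\delta\times B_\delta$. It is $O(\sqrt\delta)$ if either point lies outside $B_{\sqrt\delta}$. Let $k\to\infty$ and then $\delta\to0$. The mass of $B_{\sqrt\delta}\setminus B_\delta$ tends to zero, so $2\langle M,\mu\rangle=\langle M,M\rangle$. In the Killing norm this says $|\mu-M|=|\mu|=|\nu|$.

By (F), $\mu-M=\nu-\sum n_j\alpha_j^\vee$ with $n_j\ge0$. Hence
$$0=-2\sum_jn_jd_j\nu_j+\Big|\sum_jn_j\alpha_j^\vee\Big|^2 .$$
All $\nu_j$ are negative, so all $n_j$ vanish. Thus the mass of $B_{r_0}\setminus B_{L\epsilon}$ is arbitrarily small when $r_0$ is small and $L$ and $k$ are large. Now (4.1), (F) and (H) give (S).

By (3.3), $r\partial_r\operatorname{av}_rv_k=2\nu_k(r)$. This is close to $2\nu$ for $L\epsilon\le r\le r_0$. Together with (S) and (3.5), this gives
$$p_{k,i}\le C(\epsilon/r)^s\quad\text{in }B_1\tag{4.2}$$
for some small $s>0$.

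**Step 2: decay implies vanishing.** Suppose that (4.2) holds with some $s\in(0,2)\setminus\{1\}$, and put $\sigma=\min\{s,1\}$. We claim that
$$v_k=2\nu_k(1)\log r+c_k+2\operatorname{Re}(b_kz)+O\big((\epsilon/r)^\sigma\big)\qquad(\epsilon\le r\le1).\tag{4.3}$$
In (3.3), write $2\pi G=-\log r-\log|1-y/z|+\log|1-z\bar y|$. The first term gives the stated coefficient of $\log r$. The other terms are estimated as follows.

- On $|y|\le r/2$, the second term contributes at most $Cr^{-1}\int_{B_r}|y||\varrho_k|\le C(\epsilon/r)^\sigma$.
- On $|y|>r/2$, it contributes $O((\epsilon/r)^s)$, by (4.2) and scaling.
- The third term has modulus at most $-\log(1-|y|)$, so it contributes $O(\epsilon^\sigma)$.

This proves (4.3).

Apply Lemma 3.2(b) with exponent $-s$. For a fixed large $L_0$, it gives an exact $V_k^+$ on the whole annulus $L_0\epsilon<r<1$, with
$$|V_k^+-v_k|\le C(\epsilon/r)^sr^2.\tag{4.4}$$
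We compute the Laurent coefficients of $W[V_k^+]$ at the two ends of this annulus.

At the inner end, Proposition 3.3 with $\rho=e^{2\ell}L_0\epsilon$ gives
$$W_0[V_k^+]=\chi(\mu)+O(\epsilon^2),\qquad W_1[V_k^+]=T_k+O(\epsilon).$$
Near $r=\frac12$, the estimates (4.3), (4.4) and (E) give $\vartheta V_k^+=\nu_k(1)+b_kz+O^\infty(\epsilon^\sigma)$. Hence
$$W_0[V_k^+]=\chi(\nu_k(1))+O(\epsilon^\sigma),\qquad W_1[V_k^+]=J_{\nu_k(1)}b_k+O(\epsilon^\sigma).$$
By (F) and (4.2), $\nu_k(1)\to\nu$. Also $\chi(\nu)=\chi(\mu)$, and $\chi$ is locally biholomorphic at $\nu$. Therefore
$$\nu_k(1)=\nu+O(\epsilon^\sigma),\qquad J_\nu b_k=T_k+O(\epsilon^\sigma).\tag{4.5}$$
By Lemma 2.2, $J_\nu$ is bijective and $J_\nu^{-1}T_k\in\mathcal V_\nu$. So $\operatorname{dist}(b_k,\mathcal V_\nu)=O(\epsilon^\sigma)$.

**Step 3: the sharp exponent.** Apply Step 2 with the small $s$ from Step 1. By (4.5), $|\nu_k(1)-\nu||\log\epsilon|$ is bounded. Since $v_{k,i}\le C$ on $r=\epsilon$, formula (4.3) gives $p_{k,i}\le C(\epsilon/r)^{2\mu_{i^*}}$.

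So (4.2) holds for every $s\in(0,2\mu_{\min}]$. Apply Step 2 again, with some $s>1$ if $\mu_{\min}>\frac12$, and with $s=\tau$ otherwise. ∎

## 5. Proof of Theorem 2

By (H) and (3.3), $v_k-c_k$ is bounded in $C^1_{\rm loc}(B_1\setminus\{0\})$, and the $c_{k,j}$ are bounded above. Pass to a subsequence along which
$$v_k-c_k\to v,\qquad q_k\to q,\qquad b_k\to b_\infty,\qquad e^{c_{k,j}}\to\lambda_j\ge0,$$
and the measures $\varrho_{k,j}$ converge weakly. Then the limit $\nu$ exists. The function $v$ solves (3.4) with $p_j=\frac14r^2\varrho_j$ and $\varrho_j\in L^1$, and
$$v=2\nu\log r+2\operatorname{Re}(b_\infty z)+\sum_j\alpha_j^\vee\int_{B_1} G(z,y)\varrho_j(y)\,dy.\tag{5.1}$$

Passing to the limit in (4.1) shows that $p_j\to0$ as $r\to0$. Differentiate (5.1). Use this decay where $|y-z|<r/2$, and dominated convergence elsewhere. This gives $\vartheta v\to\nu$ as $r\to0$.

For each small $\rho$ there is an exact $V_\rho$ on $\mathcal A_\rho$, with weights $\lambda_j$, such that
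$$|V_\rho-v|\le C\rho^2,\qquad |W_0[V_\rho]-\chi(\mu)|\le C\rho^2,\qquad \operatorname{dist}(W_1[V_\rho],\mathcal R)\le C\rho.\tag{5.2}$$
Under (S), take the solutions from Lemma 3.2(a), subtract $c_k$, and pass to a limit using (E) and Proposition 3.3. In the harmonic case, use $\log p_k=v_k+q_k$ instead. It is itself exact, and Lemma 3.1 gives $W_0=\chi(\mu)$ and $W_1\in J_\mu\mathfrak h\subset\mathcal R$ for it.

By (E), $W_0[V_\rho]\to\chi(\nu)$ as $\rho\to0$. Hence $\chi(\nu)=\chi(\mu)$, that is, $\nu\in\mathcal W\mu$. In particular no $\nu_j$ is zero.

If $\lambda_j>0$, then $p_j=r^{2\nu_j+o(1)}$ tends to $0$, so $\nu_j>0$. Therefore all $p_j$ are $O(r^s)$ for some $s\in(0,1)$. Then (5.1) gives $v=2\nu\log r+c+O(r^s)$.

Lemma 3.2(b) now provides an exact $V$ on a punctured disc with $V-v=O(r^2)$. The function $u_k+\log h_k$ differs from $v_k+q_k$ by a radial function. So Lemma 3.1 shows that the limit $b$ exists and that $W_1[V]=J_\nu b$.

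By (E), $W_1[V]-W_1[V_\rho]=O(\rho)$. Letting $\rho\to0$ in (5.2) gives $J_\nu b\in\mathcal R$. By Lemma 2.2, $b\in\mathcal V_\nu$. ∎

## 6. Proof of Theorem 3

Put $b_k'=\partial_z^2(\log h_k+\psi_k)(0)$, $\kappa_k=\frac14\Delta\log h_k$ and $\kappa=\frac14\Delta\log h(0)$. In this section we also subtract $\operatorname{Re}(b_k'z^2)$ in the definition of $q_k$, so that
$$q_k=\kappa_k(0)r^2+O^\infty(r^3)\quad\text{near }0.$$
This adds the harmonic term $\operatorname{Re}(b_k'z^2)$ to (3.3) and (4.3). The arguments of Sections 3 and 4 are otherwise unaffected.

Let $U_k=\log p_k$. For $U_k$, the commutator in (3.1) is $R=r^2\kappa_k$. Put $\tilde Y=\operatorname{Ad}(g(\nu)^{-1})Y$, which lies in $E_2(S)$.

We need one more property of exact solutions. Conjugation by $\exp(V/2)$ turns (3.1) into $\vartheta+P$ and $\bar\vartheta-P^*$, where
$$P=-\tfrac12\vartheta V+\sum_je^{V_j/2}f_j .$$
Here $*$ is the antilinear anti-involution with $f_j^*=e_j$. So the flat connection (3.1) is unitary. In particular, its monodromy is diagonalizable, and its parallel sections in $\mathfrak g$ have bounded $\mathfrak h$-component.

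**Step 1: the function $\phi_Y$.** The functions $U_k(\epsilon\zeta)$ converge in $C^\infty_{\rm loc}(\mathbb C\setminus\{0\})$ to an exact $U$. By full bubbling, (4.3) and (E), $\vartheta U$ tends to $\mu$ at $0$ and to $\nu$ at infinity, with all derivatives. Liouville's theorem gives $W[U]\equiv\chi(\mu)$.

Hence $X=\operatorname{Ad}(g(\vartheta U))\zeta^{-2}\tilde Y$ is parallel for (3.1). Define
$$\phi_Y=X^{(0)}=\big(\operatorname{Ad}(g(\vartheta U))\,\zeta^{-2}\tilde Y\big)^{(0)}.\tag{6.1}$$
This function is bounded, and $\zeta^2\phi_Y\to Y^{(0)}$ at infinity. The equations for $X$ include
$$\vartheta\phi_Y=-[f,X^{(1)}],\qquad \bar\vartheta X^{(1)}=-\sum_je^{U_j}(\phi_Y)_je_j .$$
Eliminating $X^{(1)}$ gives the linearized system.

**Step 2: the inner and outer obstructions.** Full bubbling gives $p_k\le C(r/\epsilon)^s$ for $r\le\epsilon$, with $s>0$ small. For a fixed large $L_0$, Lemma 3.2(b) gives an exact $V_k^-$ on $0<r<\epsilon/L_0$. Let $V_k^+$ be as in (4.4). Elliptic estimates for (3.6) give, in the interior of these regions,
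$$V_k^--v_k=O^\infty\big((r/\epsilon)^sr^2\big),\qquad V_k^+-v_k=O^\infty\big((\epsilon/r)^sr^2\big).\tag{6.2}$$

Write $W(\nu+bz+b'z^2)=\sum\hat W_mz^m$. Evaluating near $r=\frac12$ gives $W_m[V_k^+]\to\hat W_m$. By Proposition 3.3 and (4.5), $W_1[V_k^-]=T_k\to\hat W_1\in\mathcal R$.

For $c\in\mathcal R$, let $Q(c)$ be the last term of (2.2) for $A_0=S$, $A_1=c$ and leading coefficient $\tilde Y$. Then $Q$ is a quadratic form on $\mathcal R$. By Theorem 1, $b\in\mathcal V_\nu$, so $Y'$ exists. Gauge invariance of $\mathcal O$ gives
$$2\langle\hat W_2,\tilde Y\rangle+Q(\hat W_1)=-2\langle b',Y\rangle-\langle b,Y'\rangle.\tag{6.3}$$

The equation $\vartheta X+[f+W[V_k^-],X]=0$ has a regular singular point at $0$ and diagonalizable monodromy. For real $m$, let $\mathcal F_m$ be its space of solutions of the form $z^{-m}$ times a holomorphic germ. Taking the leading coefficient embeds $\mathcal F_m/\mathcal F_{m-1}$ in $E_m(S)$.

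Every monodromy eigenvector lies in some $\mathcal F_m$. So the dimensions of these quotients add up to $\dim\mathfrak g$, and all the embeddings are onto. In particular there is a solution $z^{-2}(\tilde Y+O(z))$. Its obstruction is zero:
$$2\langle W_2[V_k^-],\tilde Y\rangle+Q(T_k)=0.$$
Subtracting this from (6.3) gives
$$2\langle b',Y\rangle+\langle b,Y'\rangle=-2\lim_{k\to\infty}\langle W_2[V_k^+]-W_2[V_k^-],\tilde Y\rangle.\tag{6.4}$$

**Step 3: the jump across the bubble.** Let $g,W,K$ be the objects of §3.1 for $U_k$, and set
$$I_k(r)=\operatorname{av}_r\langle z^{-2}\tilde Y,W-K\rangle .$$
Since $[S,\tilde Y]=2\tilde Y$, we have $\langle z^{-2}\tilde Y,\vartheta K+[S,K]\rangle=\vartheta\langle z^{-2}\tilde Y,K\rangle$. So (3.2) gives
$$\tfrac12rI_k'(r)=-\operatorname{av}_r\langle\operatorname{Ad}(g)z^{-2}\tilde Y,r^2\kappa_k\rangle+\operatorname{av}_r\langle z^{-2}\tilde Y,[W-\chi(\mu),K]\rangle .$$
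For fixed $L$, on $\epsilon/L\le r\le L\epsilon$, we have $K=O(r^2)$ and $W\to\chi(\mu)$ uniformly. Integrating gives
$$\lim_{k\to\infty}\big(I_k(L\epsilon)-I_k(\epsilon/L)\big)=-\frac1\pi\int_{1/L<|\zeta|<L}\langle\phi_Y,\kappa\rangle.\tag{6.5}$$

Now let $o(1)$ refer to $k\to\infty$ followed by $L\to\infty$. Near the circles $r=L^{\pm1}\epsilon$, the function $\vartheta U_k$ is a constant plus $o(1)$. By (6.2), $U_k-V_k^\pm=(\kappa+o(1))r^2$ there. Both statements hold with all derivatives.

Consequently, $W[U_k]-W[V_k^\pm]$ and $K$ are each of the form $(\text{constant}+o(1))r^2$. The radial terms average to zero against $z^{-2}$, so
$$I_k(L^{\pm1}\epsilon)=\langle W_2[V_k^\pm],\tilde Y\rangle+o(1).$$
Combine this with (6.4) and (6.5). Since $\phi_Y$ is bounded, we obtain (1.4), including the existence of the limit. ∎

**The two special cases.** If $\nu_i=-2$, take $Y=Y_{\alpha_i}$. Modulo $\mathfrak n_-$ we have $Y\equiv e_i-\frac12\alpha_i^\vee$. By semisimplicity, $Y'$ can be chosen in the invariant subspace $\mathbb Ce_i+\mathfrak h+\mathfrak n_-$, and then $Y'\equiv b_i(e_i-\alpha_i^\vee)$. The left side of (1.4) is $-d_i(b_i'+b_i^2)$.

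In type $A_n$ with $\nu_i=\nu_{i+1}=-1$, take $Y=Y_{\alpha_i+\alpha_{i+1}}$. Since $b_i=b_{i+1}=0$, we have $[b,Y]\in\mathfrak n_-$ and may take $Y'\in\mathfrak n_-$. By (2.1), $Y^{(0)}$ is a nonzero multiple of $\alpha_i^\vee-\alpha_{i+1}^\vee$.

## 7. Proof of Theorem 4

### (a) Every admissible gradient occurs

We use the Leznov–Saveliev formula [LS]. Let $x_j$ be a unit highest weight vector of the fundamental representation with highest weight $\omega_j$, equipped with the Hermitian form for which $e_i^*=f_i$. Suppose $\Phi$ is holomorphic with values in $\exp\mathfrak n_-$, and $\Phi^{-1}\vartheta\Phi=\sum G_jf_j$ with all $G_j\neq0$. Then
$$V_i=\log|G_i|^2-\sum_ja_{ij}\log\Lambda_j,\qquad \Lambda_j=\|\Phi x_j\|^2,$$
is exact.

For $\beta\in\mathfrak h$, take $G_j=(z/\epsilon)^{\mu_j}e^{\beta_jz}$, and define $\Phi$ by iterated integration from $0$. Weight spaces are orthogonal, so
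$$\Lambda_j=1+\sum_\omega|z/\epsilon|^{2\omega(\mu)}\|F_{j,\omega}(\beta z)\|^2 .$$
Here $\omega_j-\omega$ runs over the weights other than $\omega_j$, and the $F_{j,\omega}$ are entire on $\mathbb C^n$. Thus $V$ is single-valued, and $u_i=V_i+\log(4/r^2)$ solves (1.1) with $h\equiv1$. As $\epsilon\to0$ it is fully bubbling, and the bubble is the radial solution with $\beta=0$.

By (1.2), the lowest weight term $\omega=\omega_j-w_0\omega_j$ has $F_{j,\omega}(0)\neq0$. For small $\beta$, this term dominates $\Lambda_j$ on compact subsets of $\overline{B_1}\setminus\{0\}$. There $V_i=2\mu_{i^*}\log\epsilon+O^\infty(1)$. So (H) holds, with the mass bound following from the divergence theorem.

For fixed $\epsilon$ we have $\partial_\theta\Lambda_j=o(r)$, so $\operatorname{av}_r(V/z)\to\beta$. Lemma 3.1 and Proposition 3.3 give $T_k=J_\mu\beta$. By (4.5), with $\nu=w_0\mu$,
$$b_k\to J_\nu^{-1}J_\mu\beta .$$

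Let $N=\#\{\alpha>0:\alpha(\mu)=1\}$. The bijection $\alpha\mapsto-w_0\alpha$ and Lemma 2.1 give $\dim\mathcal V_\nu=n-N$. By Lemma 2.2, $J_\nu^{-1}J_\mu$ maps $\mathfrak h$ into $\mathcal V_\nu$ with rank at least $n-N$. It is therefore onto, which proves (a).

### (b) The exponent

In (b) and (c) we use the Plücker formulas. For a holomorphic curve $F$ in $\mathbb C^{n+1}$, put $\Lambda_0=1$ and $\Lambda_i=\|F\wedge\dots\wedge F^{(i-1)}\|^2$. Where the Wronskian does not vanish,
$$u_i=\log\big(4\Lambda_{i-1}\Lambda_{i+1}/\Lambda_i^2\big)\tag{7.1}$$
solves the $A_n$ system with $h\equiv1$. Multiplying $F$ by a holomorphic function does not change $u$.

Take $F=(1,\ z/\epsilon+c,\ \varphi/\epsilon^{1+s})$, where $\varphi=z^{1+s}(1+az)$ and $a$ is small and real. Then (7.1) is single-valued and has $\gamma=(0,s-1)$. It satisfies (H) and is fully bubbling. Also $b_{k,2}=\operatorname{av}_1(u_2/z)$.

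For $(c,a)=(1,0)$, on $r=1$ we have
$$u_2=\text{const}-4\,\tfrac{1+s}{s}\,\epsilon\cos\theta+o(\epsilon).$$
Hence $b_{k,2}=-2\frac{1+s}s\epsilon+o(\epsilon)$. This settles the case $s\ge\frac12$.

For $s<\frac12$, take $c=0$ and $a\ne0$. On $r=1$ we have
$$u_2=\text{const}+\log\frac{|1+az|^2\,|s+(2+s)az|^2}{|s+(1+s)az|^4}+\frac{\epsilon^{2s}}{|1+az|^2}+o(\epsilon^{2s}).$$
The logarithm contributes $a\big(1+\frac{2+s}s-2\frac{1+s}s\big)=0$ to $b_{k,2}$. Hence $b_{k,2}=-\frac a{1-a^2}\epsilon^{2s}+o(\epsilon^{2s})$.

### (c) Failure without simplicity

For small $\delta>0$ set
$$g_1=g_3=(z^7-\delta^7)e^{3z},\qquad g_2=z^{10}(z^7-\delta^7)^{-4}e^{-2z}.$$
Let $p$ be a root of $z^7=\delta^7$, and put $x=z-p$. Up to constant factors,
$$g_1=x(1+Ax+\cdots),\qquad g_2=x^{-4}(1+A'x+\cdots),$$
with $A=3+3/p$ and $A'=-2-2/p$. Thus $2A+3A'=0$.

Choose $c_p$ so that $\tilde g_2=g_2e^{c_px^3}$ has no residue at $p$, and put $\tilde g_i=g_i$ for $i=1,3$. Let $\int$ denote termwise integration of Laurent series in $x$. Since $2A+3A'=0$, neither $g_1\int\tilde g_2$ nor $\tilde g_2\int g_3$ has a residue. So
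$$F_0=1,\qquad F_1=\int g_1,\qquad F_2=\int g_1\!\int\tilde g_2,\qquad F_3=\int g_1\!\int\tilde g_2\!\int g_3$$
are meromorphic at $p$, of orders $0,2,-1,1$. Their successive Wronskians are $1,\ g_1,\ g_1^2\tilde g_2,\ g_1^3\tilde g_2^2g_3$.

For $t>0$, the curve $x\,(F_0,tF_1,t^2F_2,t^3F_3)$ is holomorphic near $p$ and has nonvanishing Wronskian. So (7.1) gives a smooth solution $u^{p,t}$ on a neighbourhood of $p$ that does not depend on $t$. As $t\to0$,
$$u_i^{p,t}-\log(4t^2)\to\log|\tilde g_i|^2$$
smoothly away from $p$.

Let $\varphi_p=\varphi((z-p)/\rho)$, where $\varphi$ is the cutoff of Section 4 and $\rho\ll\delta$. Define
$$w_i=\sum_p\varphi_pu_i^{p,t}+\Big(1-\sum_p\varphi_p\Big)\log(4t^2|g_i|^2).$$
Define $h$ by
$$\Delta\log h_i=\Delta w_i+\sum_ja_{ij}e^{w_j}-4\pi\gamma_i\delta_0,\qquad \log h_i=0\ \text{ on }\partial B_1 .$$
Then $u=w-\log h$ solves (1.1) with $\gamma=(0,10,0)$.

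The right side of the equation for $\log h$ is smooth, and it vanishes on the discs $B(p,\rho)$. As $t\to0$ it converges smoothly to $\Delta\sigma$, where
$$\sigma=\Big(0,\ \sum_p2\varphi_p\operatorname{Re}\big(c_p(z-p)^3\big),\ 0\Big),\qquad \|\sigma\|_{C^2}\le C(\delta)\rho .$$
Hence $\log h\to\sigma$ in $C^2$. Choose $\delta_k\to0$, then $\rho_k$, then $t_k\to0$, so that $h_k\to1$ in $C^2$.

Outside $B_{2\delta_k}$ we have $u_{k,i}+\log h_{k,i}=\log(4t_k^2|g_i|^2)$. This identity and the divergence theorem give (H), as well as
$$\nu=(8,-17,8),\qquad b=(3,-2,3).$$
Since $\mu=(1,11,1)$, every root satisfies $|\alpha(\mu)|\le13$. So $\nu\notin\mathcal W\mu$.

Finally, $\nu$ is regular and $\nu_1+\nu_2+\nu_3=-1$. Equation (1.3) reads $b_1+\frac98b_2+b_3=0$, whereas here its left side equals $\frac{15}4$. Thus $b\notin\mathcal V_\nu$. ∎
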